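\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\sn}{\mathbf s}
\newcommand{\mm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Brown-Zagier relation for associators and arbitrary indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Transformations of hypergeometric differential equations give many identities
for multiple zeta values, and one can ask which of them are forced by the
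associator equations. Zagier \cite{Z} evaluated $\zeta(2^a,3,2^b)$ by single
zeta values. This is the analytic input of Brown's theorem \cite{B} on mixed
Tate motives, and it was reproved by Li \cite{L}. Terasoma \cite{T} showed that
this evaluation, the Brown-Zagier relation, holds for every associator.

Two later results are close to our subject. Hirose and Sato
\cite[Theorem 5]{HS2} extended Zagier's formula to all admissible indices, as
an identity between iterated integrals. They obtained Zhao's generalized
two-one formula \cite{Zh} by the same analytic method. The Deligne-Drinfeld
conjecture was proved by OpenAI \cite{O}; see also Willwacher \cite{W} and
Hirose \cite{H2}. It transfers motivic identities to all associators, but it
does not apply to identities known only for complex numbers. The motivic
version of Zhao's formula was conjectured by Glanois \cite{G}.

In this paper, we prove the Brown-Zagier relation for every associator and
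every admissible index, in an explicit binomial form. We derive it from
Enriquez's mixed pentagon equation by means of one representation by
$2\times2$ matrices. The same computation proves Glanois's conjecture.

Write $\la f,w\ra$ for the coefficient of a word $w$ in a series $f$, extended
linearly in $w$. A lift of level $2$ of an associator $\Phi(e_0,e_1)$ is a
group-like series $\Psi(e_0;e_1,e_{-1})$ which extends $\Phi$ and satisfies the
mixed pentagon equation (Definition \ref{def lift}). For signs
$\epsilon_i=\pm1$, we set
\begin{align*}
\zeta_\Phi(k_1,\dots,k_r)&=(-1)^r\la\Phi,e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1\ra,\\
L_\Psi(q_1,\dots,q_d;\epsilon_1,\dots,\epsilon_d)
&=(-1)^d\la\Psi,e_0^{q_d-1}e_{\epsilon_d}\cdots e_0^{q_1-1}e_{\epsilon_1}\ra .
\end{align*}
The $L_\Psi$ are the analogues of the Euler sums of depth $d$.

Let $\kk=(k_1,\dots,k_r)$ be an admissible index ($k_r\geq2$) of weight $n$.
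With exponents denoting repetition, put
\begin{equation}\label{sequence z}
(z_0,\dots,z_{n+1})=(0,\ 1,0^{k_1-1},\dots,1,0^{k_r-1},\ 1),\qquad
B(\kk)=\{s\mid z_s=z_{s+1}\}.
\end{equation}
The set $B(\kk)$ has $\ell=\sum_i|k_i-2|$ elements. This number is the block
degree of $\kk$ (cf.\ \cite{C}). For $\kk\in\{2,3\}^r$ it is the number of
entries $3$. For a subset $S=\{s_1<\dots<s_d\}$ of $B(\kk)$, possibly empty,
we put $s_0=-1$, $s_{d+1}=n+1$ and
$$
m_i=s_{i+1}-s_i-1\quad(0\leq i\leq d),\qquad
\epsilon_i=(-1)^{z_{s_i}}\quad(1\leq i\leq d).
$$

\begin{theorem}\label{main}
Every associator $\Phi$ has a lift of level $2$. For every such lift $\Psi$ and
every admissible index $\kk$, we have
\begin{align*}
\zeta_\Phi(\kk)=\sum_{S\subset B(\kk)}2^{d}\sum_{j=0}^{d}\sum_{h,q}\
&(-1)^{r+h+m_j+1+q_{j+1}+\dots+q_d}\prod_{i\neq j}\binom{q_i-1}{m_i}\ \zeta_\Phi(2^h)\\
&\times L_\Psi(q_{j-1},\dots,q_0;\epsilon_j,\dots,\epsilon_1)\\
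&\times L_\Psi(q_{j+1},\dots,q_d;-\epsilon_{j+1},\dots,-\epsilon_d).
\end{align*}
The last sum is over $h\geq0$ and $q_i\geq1$ $(0\leq i\leq d,\ i\neq j)$ such
that $2h+\sum_{i\neq j}q_i=n$.
\end{theorem}

The two Euler sums in each term have total depth at most $\ell$, however many
entries $2$ the index has. The case $\kk=(2^a,3,2^b)$ is the theorem of
\cite{T} (Example \ref{one three}). For the KZ associator, the formula is an
expanded form of the identity of Hirose and Sato. Theorem \ref{main} comes from
the case $N=2$ of Theorem \ref{level N}, which holds for lifts of every level
$N\geq2$ and is proved without motives or analysis. The Deligne-Drinfeld
conjecture is used only for the existence of lifts.

For the companion relations, we define
\begin{align*}
\zeta^\star_\Phi(\kk)&=-\la\Phi,\
e_0^{k_r-1}(e_0-e_1)\cdots e_0^{k_2-1}(e_0-e_1)\,e_0^{k_1-1}e_1\ra,\\
\zeta^\sharp_\Psi(b_1,\dots,b_d)&=-2\la\Psi,\
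e_0^{b_d-1}(e_0-2e_{\eta_d})\cdots e_0^{b_2-1}(e_0-2e_{\eta_2})\,
e_0^{b_1-1}e_{\eta_1}\ra,
\end{align*}
where $\eta_j=\prod_{i\geq j}(-1)^{b_i-1}$. In the KZ case, these are the
multiple zeta-star value and the sum of
$2^{\#\{n_1,\dots,n_d\}}\prod_i(-1)^{(b_i-1)n_i}n_i^{-b_i}$ over
$0<n_1\leq\dots\leq n_d$. We choose $\nu$ with $\nu^2=-6\zeta_\Phi(2)$ and set
$\sn(x)=\sinh(\nu x)/\nu$.

\begin{theorem}\label{companions}
Let $\Phi,\Psi,\kk$ be as in Theorem \ref{main}.
\begin{enumerate}
\item
Cut the sequence $(1^{k_1-1},0,\dots,1^{k_r-1},0)$ between every two equal
neighbours, and let $b_1,\dots,b_d$ be the lengths of the pieces. Then
$$
\zeta^\star_\Phi(\kk)=\pm\,\zeta^\sharp_\Psi(b_1,\dots,b_d),
$$
where the sign is $+$ if $k_1=1$ and $-$ otherwise.
\item
If all $k_i\geq2$, then with $y=e_0-2e_1$ we have
\begin{align*}
&\sum_{i=0}^r(-1)^{k_{i+1}+\dots+k_r}
\zeta_\Phi(k_1,\dots,k_i)\,\zeta_\Phi(k_r,\dots,k_{i+1})\\
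&\qquad=(-1)^{n+r}\la\Phi\,\sn(e_0)^2\,\Phi^{-1},\
e_0^2\,y^{k_r-2}\,e_0^2\cdots e_0^2\,y^{k_1-2}\,e_0^2\ra .
\end{align*}
\end{enumerate}
\end{theorem}

The relation (2) involves $\Phi$ alone, and the words on its right side contain
at most $\ell$ letters $e_1$. The relation (1) also involves $\Phi$ alone when
all $b_i$ are odd. So the two-one formula of Ohno and Zudilin \cite{OZ} holds
for every associator.

\begin{corollary}\label{motivic}
The relations of Theorems \ref{main} and \ref{companions} hold for motivic
multiple zeta values and motivic Euler sums. In particular, the motivic version
of Zhao's formula is true, and the elements $\zeta^{\star,\mm}(\kk)$ with all
$k_i\in\{2,3\}$ form a basis of the space of motivic multiple zeta values.
\end{corollary}

Glanois \cite{G} obtained this basis conditionally. The next proposition shows
that the depth $\ell$ in Theorem \ref{main} is optimal. It also shows that for
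$\ell\geq2$ there is no such formula with $\zeta_\Phi$ in place of $L_\Psi$.

\begin{proposition}\label{sharp}
Let $\ell\geq1$. Consider the indices $\kk$ with entries in $\{2,3\}$, exactly
$\ell$ of them equal to $3$.
\begin{enumerate}
\item
For no such $\kk$ is $\zeta^\mm(\kk)$ a $\Q[\zeta^\mm(2)]$-linear combination of
products of motivic Euler sums of total depth less than $\ell$.
\item
For some such $\kk$, $\zeta^\mm(\kk)$ is not a $\Q[\zeta^\mm(2)]$-linear
combination of products of motivic multiple zeta values of total depth less
than $\ell+2\lfloor\ell/2\rfloor$.
\end{enumerate}
\end{proposition}

We do not know whether multiple zeta values of depth at most
$\ell+2\lfloor\ell/2\rfloor$ always suffice.

\begin{notation}
Series have complex coefficients, and $\mu_N$ is the group of $N$-th roots of
unity. For a series $\Psi$ in $e_0$ and $e_\xi$ $(\xi\in\mu_N)$, we write
$\Psi(y;y_\xi)$ for its value at $e_0=y$, $e_\xi=y_\xi$. The value of the empty
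index is $1$.
\end{notation}

\section{Differential equations and generating functions}

In this section, we introduce the algebra in which the computation takes place,
and explain how to read off coefficients.

\subsection{The algebra of paths}

Let $A$ be the degree completion of the $\C$-algebra freely generated by an
idempotent $p_0$ of degree $0$ and an element $X$ of degree $1$. Put
$p_1=1-p_0$. The paths
$$
[i_n,\dots,i_0]=p_{i_n}Xp_{i_{n-1}}\cdots Xp_{i_0}\qquad(n\geq0,\ i_j\in\{0,1\})
$$
form a topological basis of $A$. We have
\begin{equation}\label{times X}
[i_n,\dots,i_0]X=[i_n,\dots,i_0,0]+[i_n,\dots,i_0,1],
\end{equation}
so right multiplication by $X$ is injective. We set
$$
a_i=p_iX,\qquad \alpha_i=p_iXp_i\qquad(i=0,1).
$$
Then $a_0+a_1=X$, and for $f\in\C[[x]]$ we have
\begin{equation}\label{absorb}
a_if(a_i)=f(\alpha_i)a_i,\qquad f(a_i)p_i=p_if(\alpha_i).
\end{equation}
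Following \cite{HS2} up to sign, we put
$$
u(0,1)=u(1,0)=e_0,\qquad u(0,0)=e_0-2e_1,\qquad u(1,1)=e_0-2e_{-1}.
$$

\begin{lemma}\label{coefficients}
Let $n\geq1$.
\begin{enumerate}
\item
For a series $f(e_0,e_1)$, the coefficient of $[i_n,\dots,i_0]$ in
$a_{i_n}f(a_0,a_1)p_{i_0}$ is $\la f,e_{i_{n-1}}\cdots e_{i_1}\ra$.
\item
For a series $f(e_0;e_1,e_{-1})$, the coefficient of $[i_n,\dots,i_0]$ in
$f(-X;2\alpha_0,2\alpha_1)$ is
$(-1)^n\la f,u(i_n,i_{n-1})\cdots u(i_1,i_0)\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $a_{i_n}\cdots a_{i_1}p_{i_0}=[i_n,\dots,i_0]$.

(2) If $y_1,\dots,y_n$ have degree $1$, the coefficient of $[i_n,\dots,i_0]$ in
$y_n\cdots y_1$ is the product of the coefficients of $[i_j,i_{j-1}]$ in $y_j$.
The coefficients of $[i,i']$ in $-X,2\alpha_0,2\alpha_1$ are those of
$e_0,e_1,e_{-1}$ in $-u(i,i')$.
\end{proof}

\subsection{Euler transform}\label{motivation}

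This subsection explains the origin of our formulas and is not used in the
proofs. The system
$$
dW=\Big(a_0\frac{dt}{t-1}+a_1\frac{dt}{t+1}\Big)W
$$
is in Okubo normal form, and its connection matrix is $\Phi_{KZ}(a_0,a_1)$. The
Euler transform with exponent $\lambda$, which underlies Katz's middle
convolution \cite{DR}, replaces $X$ by $X+\lambda$. It changes the connection
coefficients only by gamma factors. This is the translation invariance of
\cite{HS2} for two points. For $\lambda=1/2$, the substitution $t=(v+v^{-1})/2$
and a gauge transformation give the system with residues
$-X,2\alpha_0,2\alpha_1$ at $v=0,1,-1$. Thus block degree turns into depth.

\subsection{Generating functions of Euler sums}

For a series $f(e_0;e_1,e_{-1})$ and signs
$\epsilon=(\epsilon_1,\dots,\epsilon_d)$, we put
$$
f_\epsilon(x_0,\dots,x_d)=\sum_{m_0,\dots,m_d\geq0}
\la f,e_0^{m_d}e_{\epsilon_d}\cdots e_0^{m_1}e_{\epsilon_1}e_0^{m_0}\ra\,
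x_0^{m_0}\cdots x_d^{m_d}.
$$

\begin{lemma}\label{generating}
Let $\Psi$ be group-like with $\la\Psi,e_0\ra=0$, and set
\begin{equation}\label{Theta}
\Theta=\Psi(e_0;e_{-1},e_1)\,\sn(e_0)\,\Psi(e_0;e_1,e_{-1})^{-1}.
\end{equation}
Then, summing over $q_i\geq1$ $(i\neq j)$, we have
\begin{align*}
\Theta_\epsilon=\sum_{j=0}^d\sum_q\ &(-1)^{q_{j+1}+\dots+q_d}\,
\sn(x_j)\prod_{i\neq j}(x_j-x_i)^{q_i-1}\\
&\times L_\Psi(q_{j-1},\dots,q_0;\epsilon_j,\dots,\epsilon_1)\,
L_\Psi(q_{j+1},\dots,q_d;-\epsilon_{j+1},\dots,-\epsilon_d).
\end{align*}
\end{lemma}

\begin{proof}
The series $\Psi$ pairs to zero with the shuffle product of $e_0$ and any word.
This means that $\sum_i\partial/\partial x_i$ kills $\Psi_\epsilon$. Therefore
$$
\Psi_\epsilon=\sum_q(-1)^{q_1+\dots+q_d}L_\Psi(q_1,\dots,q_d;\epsilon)
\prod_{i>0}(x_0-x_i)^{q_i-1}.
$$
The coefficient of a word of length $m$ in $\Psi^{-1}$ is $(-1)^m$ times the
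coefficient of the reversed word in $\Psi$. Therefore
$$
(\Psi^{-1})_\epsilon=\sum_qL_\Psi(q_{d-1},\dots,q_0;\epsilon_d,\dots,\epsilon_1)
\prod_{i<d}(x_d-x_i)^{q_i-1}.
$$
It remains to use the product rule
$$
(f\,\sn(e_0)\,g)_\epsilon=\sum_{j=0}^d
f_{\epsilon_{j+1},\dots,\epsilon_d}(x_j,\dots,x_d)\,\sn(x_j)\,
g_{\epsilon_1,\dots,\epsilon_j}(x_0,\dots,x_j).
$$
\end{proof}

\section{Associators and their lifts}

In this section, we recall the definitions and the results quoted from the
literature.

\subsection{Hexagon and mixed pentagon equations}

Let $\Phi$ be an associator in the sense of Drinfeld \cite{Dr}, with parameter
$2\nu\neq0$. It is group-like, it has no linear terms, and
$\nu^2=-6\zeta_\Phi(2)$. The normalization of \cite{T} is $\nu=\pi i$. For
$x+y+z=0$ and for both signs, we have
\begin{equation}\label{hexagon}
\Phi(x,y)\Phi(y,x)=1,\qquad
e^{\pm\nu x}\Phi(z,x)\,e^{\pm\nu z}\Phi(y,z)\,e^{\pm\nu y}\Phi(x,y)=1.
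\end{equation}

Let $N\geq2$. Enriquez's Lie algebra $\mathfrak t_{4,N}$ \cite{E} has generators
$t_1,t_2,t_3$ and $t_{ij}^\xi$ $(1\leq i<j\leq3,\ \xi\in\mu_N)$. The relations
say that in each of the following families, every member commutes with the sum
of the family.
\begin{enumerate}
\item[(R1)] $t_i$, $t_j$ and all $t_{ij}^\xi$, for fixed $i<j$.
\item[(R2)] $t_k$ and $t_{ij}^\xi$, for fixed $\xi$ and $\{i,j,k\}=\{1,2,3\}$.
\item[(R3)] $t_{12}^\xi$, $t_{23}^\eta$ and $t_{13}^{\xi\eta}$, for fixed $\xi,\eta$.
\end{enumerate}
We write $t_{12}=\sum_\xi t_{12}^\xi$.

\begin{definition}\label{def lift}
A lift of level $N$ of $\Phi$ is a group-like series $\Psi(e_0;e_\xi)$ which
becomes $\Phi$ when the $e_\xi$ with $\xi\neq1$ are set to $0$, and which
satisfies the mixed pentagon equation
\begin{align}\label{pentagon}
&\Psi(t_1;t_{12}^\xi+t_{13}^\xi)\,\Psi(t_2+t_{12};t_{23}^\xi)\\
\nonumber
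&\qquad=\Phi(t_{12}^1,t_{23}^1)\,\Psi(t_1+t_2+t_{12};t_{13}^\xi+t_{23}^\xi)\,
\Psi(t_1;t_{12}^\xi).
\end{align}
\end{definition}

For a lift we have $\la\Psi,e_0\ra=0$, and we put $c=\sum_\xi\la\Psi,e_\xi\ra$.

\subsection{Existence of lifts}\label{sec motivic}

Let $\mathcal G_N=\mathbf G_m\ltimes\mathcal U_N$ be the motivic Galois group of
mixed Tate motives over $\Z[\mu_N,1/N]$. Let $\Psi^\mm$ be the generating series
of the motivic iterated integrals from $0$ to $1$ on $\mathbf G_m-\mu_N$, and
$\Phi^\mm$ the same series for $N=1$ \cite{DG}. The pair $(\Phi^\mm,\Psi^\mm)$
satisfies (\ref{pentagon}). Equivalently, the $\mathcal G_N(\C)$-orbit of the KZ
pair consists of associators with lifts (\cite{E}; see also \cite[\S1]{H1}).

\begin{proposition}\label{existence}
Every associator has a lift of every level $N$.
\end{proposition}

\begin{proof}
The group $\mathcal G_N$ acts on the first member of a pair through
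$\mathcal G_N\to\mathcal G_1$. The maps
$K_{2n-1}(\Z)\otimes\Q\to K_{2n-1}(\Z[\mu_N,1/N])\otimes\Q$ are injective. So the
map of graded Lie algebras of $\mathcal U_N\to\mathcal U_1$ is surjective on
abelianizations, hence surjective. Therefore
$\mathcal G_N(\C)\to\mathcal G_1(\C)$ is surjective.

By Brown's theorem \cite{B} and the Deligne-Drinfeld conjecture, proved in
\cite{O,W,H2}, the map $\mathcal U_1\to GRT_1$ is an isomorphism. The group
$\C^\times\ltimes GRT_1(\C)$ acts transitively on associators \cite{Dr}. Hence
every associator is the first member of a pair in the orbit of the KZ pair.
\end{proof}

\subsection{Lifts of level $2$}

\begin{proposition}[Hirose, Enriquez-Furusho]\label{level two}
A lift $\Psi$ of level $2$ satisfies the Broadhurst duality
\begin{equation}\label{Broadhurst}
\Psi(x;y,z)^{-1}=e^{cx}\,\Psi(y;x,-x-y-z)\,e^{cy},
\end{equation}
and $L_\Psi(q;-1)=-(1-2^{1-q})\zeta_\Phi(q)$ for $q\geq2$.
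\end{proposition}

\begin{proof}
By \cite[Theorem 5]{H1} and the main theorem of \cite{HS1}, the coefficients of
$\Psi$ satisfy all $\Q$-linear relations among motivic Euler sums. The two
identities hold for $\Psi^\mm$ by functoriality for the maps
$v\mapsto(1-v)/(1+v)$ and $v\mapsto v^2$. The exponentials in
(\ref{Broadhurst}) come from rescaling the tangential base points by $2$. For
direct proofs from (\ref{pentagon}), see \cite[\S5]{H1} and
\cite[Proposition 2.9]{EF}.
\end{proof}

\section{Euler transform for associators}

In this section and the next, we fix a lift $\Psi$ of level $N$ of $\Phi$, and a
nontrivial character $\chi:\mu_N\to\C^\times$. For $i=0,1$ and $\xi\in\mu_N$, we
set
\begin{gather*}
\tau_{i,\xi}=\chi(\xi)p_i+p_{1-i},\qquad
X_{i,\xi}=\tau_{i,\xi}X\tau_{i,\xi}^{-1},\qquad
\Psi_i=\Psi(N\alpha_i;-X_{i,\xi}),\\
\Phi_i=\Phi(a_i,-X),\qquad U_i=\Phi_ip_i,\qquad V_i=p_i\Phi(Xp_i,-X)^{-1}.
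\end{gather*}
Since $X\Phi_i=\Phi(Xp_i,-X)X$, we have
\begin{equation}\label{VX}
V_iX=a_i\Phi_i^{-1}.
\end{equation}

\subsection{A representation of $\mathfrak t_{4,N}$}

The matrices below were found by adjoining to the system of \S\ref{motivation}
its incomplete Euler integral with $\lambda\in\frac1N\Z$, and passing to a
Kummer covering.

\begin{proposition}\label{representation}
The following assignment defines a homomorphism of Lie algebras
$\mathfrak t_{4,N}\to M_2(A)$:
\begin{gather*}
t_1\mapsto0,\qquad
t_2\mapsto\begin{pmatrix}N\alpha_0&0\\0&0\end{pmatrix},\qquad
t_3\mapsto\begin{pmatrix}N\alpha_1&0\\0&0\end{pmatrix},\\
t_{12}^\xi\mapsto\begin{pmatrix}0&\chi(\xi)^{-1}a_0\\0&a_0\end{pmatrix},\quad
t_{13}^\xi\mapsto\begin{pmatrix}0&\chi(\xi)^{-1}a_1\\0&a_1\end{pmatrix},\quad
t_{23}^\xi\mapsto\begin{pmatrix}-X_{0,\xi}&0\\0&-X\end{pmatrix}.
\end{gather*}
\end{proposition}

\begin{proof}
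We denote the images by the same letters. Since $\chi$ is nontrivial, we have
$\sum_\xi\chi(\xi)^{\pm1}=0$ and $\sum_\xi X_{0,\xi}=N(\alpha_0+\alpha_1)$.

(R1) For $(i,j)=(1,2)$ the sum is $\operatorname{diag}(N\alpha_0,Na_0)$. It
commutes with $t_1$ and $t_2$, and with $t_{12}^\xi$ because
$\alpha_0a_0=a_0^2$. The case $(1,3)$ is the same. For $(2,3)$ the sum is
$\operatorname{diag}(0,-NX)$, which commutes with $t_2,t_3,t_{23}^\xi$.

(R2) The products of the two members vanish in both orders, because $t_1=0$ and
$\alpha_0a_1=\alpha_1a_0=0$.

(R3) Put $\tau=\tau_{0,\eta}$. The sum is
$$
\Sigma=\begin{pmatrix}-\tau X\tau^{-1}&\chi(\xi\eta)^{-1}\tau X\\0&0\end{pmatrix}.
$$
Its second row is zero, so $t_{12}^\xi\Sigma=t_{13}^{\xi\eta}\Sigma=0$. From
$\tau^{-1}a_0=\chi(\eta)^{-1}a_0$ and $\tau^{-1}a_1=a_1$, we get
$\Sigma t_{12}^\xi=\Sigma t_{13}^{\xi\eta}=0$. So $\Sigma$ commutes with two
members of the family, hence with the third.
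\end{proof}

\subsection{The pentagon in this representation}

We define power series
\begin{gather*}
F_\chi(x)=\sum_{k\geq1}\ \sum_{\xi_1,\dots,\xi_k\in\mu_N}
\chi(\xi_1)^{-1}\la\Psi,e_{\xi_1}\cdots e_{\xi_k}\ra\,x^k,\\
G_\chi(x)=1-e^{-cx}F_\chi(x),\qquad g_\chi(x)=e^{cx}G_\chi(x).
\end{gather*}
The series $G_\chi$ and $g_\chi$ have constant term $1$. They play the role of
the gamma factors. We write $\bar\chi=\chi^{-1}$.

\begin{proposition}\label{key}
For $i=0,1$, we have
\begin{align}
\label{column}
\Psi_i\,p_i\,g_\chi(\alpha_i)&=G_\chi(X)\,U_i,\\
\label{row}
g_{\bar\chi}(-\alpha_i)\,p_i\,\Psi_i^{-1}&=V_i\,G_{\bar\chi}(-X).
\end{align}
\end{proposition}

\begin{proof}
We evaluate (\ref{pentagon}) in the representation of Proposition
\ref{representation}. All matrix entries have degree $1$, so the series
converge. Put
$$
M(x)=\begin{pmatrix}1&F_\chi(x)\\0&e^{cx}\end{pmatrix}.
$$
On commuting arguments, a group-like series is the exponential of its linear
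part. Since $t_1=0$, multiplying out the triangular matrices gives
$$
\Psi(t_1;t_{12}^\xi)=M(a_0),\qquad \Psi(t_1;t_{12}^\xi+t_{13}^\xi)=M(X).
$$
The matrix $\Psi(t_2+t_{12};t_{23}^\xi)$ is diagonal with first entry $\Psi_0$.
Thus (\ref{pentagon}) becomes
\begin{equation}\label{pentagon 2}
\begin{pmatrix}\Psi_0&0\\0&*\end{pmatrix}M(a_0)^{-1}
=M(X)^{-1}\,\Phi(t_{12}^1,t_{23}^1)\,\Psi(t_2+t_{12};t_{13}^\xi+t_{23}^\xi).
\end{equation}

For $y\in A$, let $\Delta(y)$ be the column vector with both entries $y$. We
apply (\ref{pentagon 2}) to $\Delta(p_0)$. Using
$X_{0,\xi}p_0=\alpha_0+\chi(\xi)^{-1}a_1p_0$, we find
$$
(t_2+t_{12})\Delta(p_0)=\Delta(p_0)\,N\alpha_0,\qquad
(t_{13}^\xi+t_{23}^\xi)\Delta(p_0)=-\Delta(p_0)\,\alpha_0 .
$$
So the last factor of (\ref{pentagon 2}) sends $\Delta(p_0)$ to
$\Delta(p_0)e^{-c\alpha_0}$. Next, $t_{12}^1\Delta(y)=\Delta(a_0y)$ and
$t_{23}^1\Delta(y)=\Delta(-Xy)$, so
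$\Phi(t_{12}^1,t_{23}^1)\Delta(p_0)=\Delta(U_0)$. Finally, the first entry of
$M(x)^{-1}\Delta(y)$ is $G_\chi(x)y$. Comparing first entries, we obtain
$$
\Psi_0\,G_\chi(a_0)\,p_0=G_\chi(X)\,U_0\,e^{-c\alpha_0}.
$$
By (\ref{absorb}), this is (\ref{column}) for $i=0$. The automorphism of $A$
which fixes $X$ and exchanges $p_0$ and $p_1$ gives the case $i=1$.

Let $y\mapsto y^*$ be the $\C$-linear anti-automorphism of $A$ with $X^*=-X$ and
$p_i^*=p_i$. For a group-like series $f$, we have
$f(y_1,y_2,\dots)^*=f(-y_1^*,-y_2^*,\dots)^{-1}$. Hence $U_i^*=V_i$. Replacing
$\chi$ by $\bar\chi$ inverts $\tau_{i,\xi}$, and
$(\tau_{i,\xi}^{-1}X\tau_{i,\xi})^*=-X_{i,\xi}$. So $*$ sends the element
$\Psi_i$ formed with $\bar\chi$ to the element $\Psi_i^{-1}$ formed with $\chi$.
Applying $*$ to (\ref{column}) for $\bar\chi$, we get (\ref{row}).
\end{proof}

We put $H(x)=G_{\bar\chi}(-x)G_\chi(x)$. By Proposition \ref{key}, for every
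$f\in\C[[x]]$ and $i=0,1$ we have
\begin{equation}\label{sandwich}
g_{\bar\chi}(-\alpha_i)\,p_i\Psi_i^{-1}f(X)\Psi_0p_0\,g_\chi(\alpha_0)
=V_i\,H(X)f(X)\,U_0 .
\end{equation}

\section{Reflection formula and the relation of level $N$}

In this section, we compute the right side of (\ref{sandwich}) by the hexagon
equation. We abbreviate $\Phi(a_0,a_1)$ to $\Phi_A$. With
$(x,y,z)=(a_0,a_1,-X)$, the equations (\ref{hexagon}) give
\begin{equation}\label{hexagon 2}
\Phi_1^{-1}e^{\pm\nu X}\Phi_0=e^{\pm\nu a_1}\,\Phi_A\,e^{\pm\nu a_0}.
\end{equation}

\subsection{Reflection formula}

\begin{proposition}\label{reflection}
We have $H(x)=\nu x\coth(\nu x)+\kappa x$ for some $\kappa\in\C$. If $N=2$, then
$\kappa=0$.
\end{proposition}

\begin{proof}
Consider the linear equation
\begin{equation}\label{linear}
V_0\,f(X)\,U_0=p_0f(\alpha_0)
\end{equation}
for $f\in\C[[x]]$. By (\ref{sandwich}) with $i=0$ and $f=1$, the series $H$ is a
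solution. By (\ref{VX}), $f=x$ is a solution.

We construct one more solution. Eliminating $\Phi_A$ from the two equations
(\ref{hexagon 2}), we get
$$
e^{\nu X}\Phi_0e^{-2\nu a_0}\Phi_0^{-1}=\Phi_1e^{2\nu a_1}\Phi_1^{-1}e^{-\nu X}.
$$
Put $E(x)=(e^{2\nu x}-1)/(2\nu x)$. By (\ref{absorb}) and (\ref{VX}), we have
$$
\Phi_ie^{\pm2\nu a_i}\Phi_i^{-1}=1\pm2\nu\,U_iE(\pm\alpha_i)V_iX .
$$
We substitute this and cancel $2\nu X$ on the right. The result is
\begin{align*}
\frac{\sinh\nu X}{\nu X}
&=e^{\nu X}U_0E(-\alpha_0)V_0+U_1E(\alpha_1)V_1e^{-\nu X}\\
&=(e^{\nu X}U_0+U_1)\big(p_0E(-\alpha_0)+p_1E(\alpha_1)\big)(V_0+V_1e^{-\nu X}).
\end{align*}
The three factors have constant term $1$, so they are invertible. Therefore
$$
(V_0+V_1e^{-\nu X})\,\frac{\nu X}{\sinh\nu X}\,(e^{\nu X}U_0+U_1)
=p_0E(-\alpha_0)^{-1}+p_1E(\alpha_1)^{-1}.
$$
Multiplying by $p_0$ on both sides, we see that
$$
\frac{\nu x\,e^{\nu x}}{\sinh\nu x}=E(-x)^{-1}=\nu x\coth(\nu x)+\nu x
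$$
is a solution of (\ref{linear}).

Put $\kappa=H'(0)$. Then $f=H-\nu x\coth(\nu x)-\kappa x$ is a solution divisible
by $x^2$. Suppose that it is nonzero, of order $k\geq2$. The degree $k$ part of
(\ref{linear}) gives $p_0X^kp_0=\alpha_0^k$. This is false, since the path
$[0,1,0,\dots,0]$ occurs only on the left. Hence $f=0$. If $N=2$, then
$\bar\chi=\chi$ and $H$ is even.
\end{proof}

\subsection{The relation of level $N$}

\begin{theorem}\label{level N}
For every lift $\Psi$ of level $N\geq2$ of an associator $\Phi$, and every
nontrivial character $\chi$ of $\mu_N$, we have
$$
a_1\,\Phi(a_0,a_1)\,p_0\equiv p_1\,\Psi_1^{-1}\,\sn(X)\,\Psi_0\,p_0
\pmod{\alpha_1A+A\alpha_0}.
$$
\end{theorem}

The subspace $\alpha_1A+A\alpha_0$ is topologically spanned by the paths which
begin with $1,1$ or end with $0,0$. So by Lemma \ref{coefficients} (1), the
theorem evaluates $\zeta_\Phi(\kk)$ for every admissible $\kk$.

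\begin{proof}
By (\ref{sandwich}), the right side is congruent to $V_1H(X)\sn(X)U_0$. By
Proposition \ref{reflection},
$$
H(X)\sn(X)=\frac12\Big(1+\frac\kappa\nu\Big)Xe^{\nu X}
+\frac12\Big(1-\frac\kappa\nu\Big)Xe^{-\nu X}.
$$
By (\ref{VX}), (\ref{hexagon 2}) and (\ref{absorb}), we have
$$
V_1Xe^{\pm\nu X}U_0=a_1\Phi_1^{-1}e^{\pm\nu X}\Phi_0p_0
=e^{\pm\nu\alpha_1}\,a_1\Phi_Ap_0\,e^{\pm\nu\alpha_0}\equiv a_1\Phi_Ap_0 .
$$
Since the two scalar coefficients above add up to $1$, the theorem follows.
\end{proof}

\section{Brown-Zagier relation for arbitrary indices}

In this section, $N=2$. Then $X_{i,1}=X$ and $X+X_{i,-1}=2\alpha_0+2\alpha_1$. So
the duality (\ref{Broadhurst}) gives
\begin{equation}\label{Omega}
\Psi_i^{-1}=e^{2c\alpha_i}\,\Omega_i\,e^{-cX},\qquad\text{where}\quad
\Omega_i=\Psi(-X;2\alpha_i,2\alpha_{1-i}).
\end{equation}

\subsection{The binomial formula}

\begin{proof}[Proof of Theorem \ref{main}]
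A lift exists by Proposition \ref{existence}. We substitute (\ref{Omega}) in
Theorem \ref{level N}. The factors $e^{\pm cX}$ cancel, and modulo
$\alpha_1A+A\alpha_0$ we obtain
$$
a_1\Phi_Ap_0\equiv p_1\,\Omega_1\,\sn(X)\,\Omega_0^{-1}p_0
=-p_1\,\Theta(-X;2\alpha_0,2\alpha_1)\,p_0,
$$
with $\Theta$ as in (\ref{Theta}). In the sequence (\ref{sequence z}) we have
$z_1=1$ and $z_n=0$. So we may compare the coefficients of
$[z_{n+1},\dots,z_0]$. By Lemma \ref{coefficients},
\begin{align}\label{word formula}
\zeta_\Phi(\kk)&=(-1)^{n+r}\la\Theta,u(z_{n+1},z_n)\cdots u(z_1,z_0)\ra\\
\nonumber
&=(-1)^{n+r}\sum_{S\subset B(\kk)}(-2)^d
\la\Theta,e_0^{m_d}e_{\epsilon_d}\cdots e_{\epsilon_1}e_0^{m_0}\ra .
\end{align}
For $\kk=(2^h)$, this says $\zeta_\Phi(2^h)=(-1)^h\nu^{2h}/(2h+1)!$. Hence
$$
\sn(x)=\sum_{h\geq0}(-1)^h\zeta_\Phi(2^h)\,x^{2h+1}.
$$

For general $\kk$, we take the coefficient of $x_0^{m_0}\cdots x_d^{m_d}$ in
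Lemma \ref{generating}. We have $\sum_im_i=n+1-d$. So this monomial occurs in
$x_j^{2h+1}\prod_{i\neq j}(x_j-x_i)^{q_i-1}$ only if $2h+\sum_{i\neq j}q_i=n$,
and then its coefficient is
$$
(-1)^{n+1-d-m_j}\prod_{i\neq j}\binom{q_i-1}{m_i}.
$$
The other signs are $(-1)^{n+r+d}$ from (\ref{word formula}), $(-1)^h$ from
$\sn$, and $(-1)^{q_{j+1}+\dots+q_d}$ from Lemma \ref{generating}. The product of
all four signs is the sign in the theorem.
\end{proof}

\begin{example}\label{one three}
Let $\kk=(2^a,3,2^b)$. Then $B(\kk)=\{2a+2\}$. The empty subset does not
contribute, because $n$ is odd. For $S=B(\kk)$ we have $m_0=2a+2$, $m_1=2b+1$ and
$\epsilon_1=1$. The single $q_i$ is odd, say $2\rho+1$. The term $j=1$ contains
$\zeta_\Phi(2\rho+1)$, and the term $j=0$ contains $L_\Psi(2\rho+1;-1)$. By
Proposition \ref{level two}, we get the theorem of \cite{T}:
\begin{align*}
\zeta_\Phi(2^a,3,2^b)=2\sum_{\rho=1}^{a+b+1}(-1)^\rho
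&\left[\binom{2\rho}{2a+2}-(1-2^{-2\rho})\binom{2\rho}{2b+1}\right]\\
&\times\zeta_\Phi(2\rho+1)\,\zeta_\Phi(2^{a+b+1-\rho}).
\end{align*}
\end{example}

\subsection{Star values and symmetric sums}

\begin{proof}[Proof of Theorem \ref{companions}]
(1) By (\ref{hexagon}), $V_0=p_0\Phi(-X,Xp_0)$. So (\ref{row}) and (\ref{Omega})
give
\begin{equation}\label{star}
p_0\,\Phi(-X,Xp_0)\equiv p_0\,\Omega_0\pmod{\alpha_0A+AX}.
\end{equation}
Put $(i_1,\dots,i_n)=(1^{k_1-1},0,\dots,1^{k_r-1},0)$. Let $\Lambda:A\to\C$ be the
coefficient of $[i_n,\dots,i_1,0]$ minus the coefficient of $[i_n,\dots,i_1,1]$.
It vanishes on $AX$ by (\ref{times X}). It vanishes on $\alpha_0A$ and on $p_1A$,
since $(i_n,i_{n-1})=(0,1)$.

The coefficients of $[i,1]$ in $-X$ and $Xp_0$ are $-1$ and $0$, and those of
$[i,0]$ are $-1$ and $1$. As in the proof of Lemma \ref{coefficients} (2), the
value of $\Lambda$ on the left side of (\ref{star}) is
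$$
(-1)^{n-1}\la\Phi,e_0^{k_r-1}(e_0-e_1)\cdots(e_0-e_1)e_0^{k_1-1}e_1\ra
=(-1)^n\zeta_\Phi^\star(\kk).
$$
By Lemma \ref{coefficients} (2), its value on the right side is
$$
(-1)^n\la\Psi,\ u(i_n,i_{n-1})\cdots u(i_2,i_1)\,\big(u(i_1,0)-u(i_1,1)\big)\ra .
$$
Each piece of $(i_1,\dots,i_n)$ alternates, its last entry is the first entry of
the next piece, and $i_n=0$. Hence the first entry $i$ of the $j$-th piece
satisfies $(-1)^i=\eta_j$. Moreover
$u(i_1,0)-u(i_1,1)=-2\eta_1e_{\eta_1}$. So the value is
$(-1)^n\eta_1\zeta_\Psi^\sharp(b_1,\dots,b_d)$. Finally, $\eta_1=1$ if and only if
$k_1=1$.

(2) We work modulo $\alpha_0A+A\alpha_0$. By Proposition \ref{reflection},
$H(x)\sn(x)^2=x\,\sn(2x)/2$. So (\ref{sandwich}) and (\ref{Omega}) give
$$
p_0\,\Omega_0\,\sn(X)^2\,\Omega_0^{-1}p_0\equiv\tfrac12V_0\,X\,\sn(2X)\,U_0 .
$$
By (\ref{VX}), (\ref{hexagon 2}) and (\ref{absorb}), we have
$$
V_0Xe^{\pm2\nu X}U_0
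=a_0\,e^{\pm\nu a_0}\Phi_A^{-1}e^{\pm2\nu a_1}\Phi_Ae^{\pm\nu a_0}p_0
\equiv a_0\,\Phi_A^{-1}e^{\pm2\nu a_1}\Phi_A\,p_0 .
$$
Therefore
$$
\tfrac12\,a_0\,\Phi_A^{-1}\sn(2a_1)\Phi_A\,p_0\equiv
p_0\,\Omega_0\,\sn(X)^2\,\Omega_0^{-1}p_0 .
$$
We compare the coefficients of $[0,z_{n+1},\dots,z_0]$ by Lemma
\ref{coefficients}. Since all $k_i\geq2$, this path has no two adjacent entries
$1$. So on the left only the linear term of $\sn$ contributes, and we get
$$
\la\Phi^{-1}e_1\Phi,\ e_1e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1\ra .
$$
Cutting the word at each letter $e_1$, we see that this is $(-1)^r$ times the sum
in the theorem. On the right the letter $e_{-1}$ does not occur, so $\Psi$ may be
replaced by $\Phi$. We get $(-1)^{n+2}$ times the pairing in the theorem.
\end{proof}

\subsection{Motivic relations and optimality of the depth}

\begin{proof}[Proof of Corollary \ref{motivic}]
The ring of motivic periods of mixed Tate motives over $\Z[1/2]$ is a countable
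integral domain, so it admits an injective homomorphism to $\C$. By
\S\ref{sec motivic}, the images of $\Phi^\mm$ and $\Psi^\mm$ are an associator
and a lift. The relations of the two theorems are polynomial identities over
$\Q$ in the coefficients, so they hold motivically.

For $p\geq1$, Theorem \ref{companions} (1) now gives
$$
\zeta^{\star,\mm}(2^{n_0},3,2^{n_1},\dots,3,2^{n_p})
=-\zeta^{\sharp,\mm}(2n_0+1,2n_1+3,\dots,2n_{p-1}+3,2n_p+2),
$$
and also $\zeta^{\star,\mm}(2^{n_0+1})=-\zeta^{\sharp,\mm}(2n_0+2)$. Glanois proved
that the elements on the right, for $n_i\geq0$, form a basis of the motivic
multiple zeta values of positive weight \cite[\S4]{G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
For $N=1,2$, let $\mathfrak u_N$ be the graded Lie algebra of $\mathcal U_N$. It
acts on motivic periods by derivations which kill $\zeta^\mm(2)$. Let $D^N_d$ be
the $\Q[\zeta^\mm(2)]$-span of the coefficients, in the motivic series of level
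$N$, of the words with at most $d$ letters other than $e_0$. By the shuffle
product, it contains all products of total depth at most $d$.

An element of $\mathfrak u_N$ acts on the motivic series by the linearized Ihara
action of a Lie polynomial \cite[\S5]{DG}. If each word of this polynomial has at
least $m$ letters other than $e_0$, then the element maps $D^N_d$ to $D^N_{d-m}$.
This always holds with $m=1$. Let $\sigma_3,\sigma_5,\dots$ be free generators of
$\mathfrak u_1$, where $\sigma_{2k+1}$ has depth one part
$\operatorname{ad}(e_0)^{2k}e_1$. By the Ihara-Takao relation, it holds with $m=4$
for
$$
\theta=[\sigma_3,\sigma_9]-3[\sigma_5,\sigma_7];
$$
see \cite{B2}.

By \cite{B}, the algebra of motivic multiple zeta values is isomorphic to
$\Q\la f_3,f_5,\dots\ra\otimes\Q[f_2]$, where words in the $f_{2k+1}$ are dual to
words in the $\sigma_{2k+1}$. Let $C_\ell$ be the subspace killed by all products
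of $\ell+1$ elements of $\mathfrak u_1$. It has the basis
$f_{2n_1+3}\cdots f_{2n_p+3}f_2^{n_0}$ with $p\leq\ell$. The elements
$\zeta^\mm(2^{n_0},3,\dots,3,2^{n_p})$ with $p\leq\ell$ lie in $C_\ell$ by
\cite[\S5]{B}, and they are linearly independent by \cite[Theorem 1.1]{B}.
Counting in each weight, we see that they form a basis of $C_\ell$.

(1) Suppose that $\zeta^\mm(\kk)\in D^2_{\ell-1}$. Then it is killed by all
products of $\ell$ elements of $\mathfrak u_2$. Since
$\mathfrak u_2\to\mathfrak u_1$ is surjective, it lies in $C_{\ell-1}$. This
contradicts the linear independence.

(2) Write $\ell=2m+\delta$ with $\delta\in\{0,1\}$. The element
$P=\theta^m\sigma_3^\delta$ of the free associative algebra $U(\mathfrak u_1)$ is
a nonzero combination of words of length $\ell$. So it kills $C_{\ell-1}$ but not
$C_\ell$. Hence $P\zeta^\mm(\kk)\neq0$ for some $\kk$ with entries in $\{2,3\}$
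and exactly $\ell$ entries $3$. On the other hand, $P$ kills $D^1_d$ for
$d<4m+\delta=\ell+2\lfloor\ell/2\rfloor$.
\end{proof}

\begin{thebibliography}{HS2}

\bibitem[B]{B} F. Brown, Mixed Tate motives over $\Z$,
Ann. of Math. 175 (2012), 949--976.

\bibitem[B2]{B2} F. Brown, Depth-graded motivic multiple zeta values,
Compos. Math. 157 (2021), 529--572.

\bibitem[C]{C} S. Charlton, The alternating block decomposition of iterated
integrals and cyclic insertion on multiple zeta values, Q. J. Math. 72 (2021).

\bibitem[DG]{DG} P. Deligne and A. B. Goncharov, Groupes fondamentaux motiviques
de Tate mixte, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem[DR]{DR} M. Dettweiler and S. Reiter, An algorithm of Katz and its
application to the inverse Galois problem,
J. Symbolic Comput. 30 (2000), 761--798.

\bibitem[Dr]{Dr} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and on a
group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$,
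Leningrad Math. J. 2 (1991), 829--860.

\bibitem[E]{E} B. Enriquez, Quasi-reflection algebras and cyclotomic associators,
Selecta Math. 13 (2007), 391--463.

\bibitem[EF]{EF} B. Enriquez and H. Furusho, Mixed pentagon, octagon and
Broadhurst duality equation, arXiv:1103.1188.

\bibitem[G]{G} C. Glanois, Unramified Euler sums and Hoffman $\star$ basis,
arXiv:1603.05178.

\bibitem[H1]{H1} M. Hirose, The cyclotomic Grothendieck-Teichm\"uller group and
the motivic Galois group, arXiv:2301.04064.

\bibitem[H2]{H2} M. Hirose, Confluence relations, Hoffman basis over $\Z_{(2)}$,
and the Deligne-Drinfeld conjecture, arXiv:2610.23719.

\bibitem[HS1]{HS1} M. Hirose and N. Sato, The motivic Galois group of mixed Tate
motives over $\Z[1/2]$ and its action on the fundamental group of
$\mathbf P^1\setminus\{0,\pm1,\infty\}$, arXiv:2007.04288.

\bibitem[HS2]{HS2} M. Hirose and N. Sato, Iterated beta integrals,
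arXiv:2603.25717.

\bibitem[L]{L} Z. Li, Another proof of Zagier's evaluation formula of the
multiple zeta values $\zeta(2,\dots,2,3,2,\dots,2)$, arXiv:1204.2060.

\bibitem[O]{O} OpenAI, The Deligne-Drinfeld conjecture, preprint (2026),
github.com/openai/math.

\bibitem[OZ]{OZ} Y. Ohno and W. Zudilin, Zeta stars,
Commun. Number Theory Phys. 2 (2008), 325--347.

\bibitem[T]{T} T. Terasoma, Brown-Zagier relation for associators,
arXiv:1301.7474.

\bibitem[W]{W} T. Willwacher, The Deligne-Drinfeld conjecture after OpenAI,
arXiv:2610.15592.

\bibitem[Z]{Z} D. Zagier, Evaluation of the multiple zeta values
$\zeta(2,\dots,2,3,2,\dots,2)$, Ann. of Math. 175 (2012), 977--1000.

\bibitem[Zh]{Zh} J. Zhao, Identity families of multiple harmonic sums and
multiple zeta star values, J. Math. Soc. Japan 68 (2016), 1669--1694.

\end{thebibliography}

\end{document}
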